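\documentclass[12pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbf{E}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\slo}{\underline{s}}
\newcommand{\shi}{\bar{s}}
\newcommand{\Fb}{\bar{F}}
\newcommand{\ve}{\varepsilon}

\title{Screening by Rationing:\\ Selling to a Buyer Who Can Walk Away}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller contracts with a buyer who has a private forecast of his valuation. The buyer later learns his valuation and is then free to withdraw. The optimal mechanism is known when the forecast takes two values. We find it for every distribution of forecasts, provided that the valuation is the forecast times an independent shock from a class that includes the exponential, gamma, Weibull, and lognormal distributions. The seller offers lower prices in exchange for a lower probability of being served. We characterize the optimal prices, give an elasticity test that decides whether a posted price is optimal, and bound the size of the menu. We also find the exact worst-case loss from posting a price.
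\end{abstract}

\section{Introduction}

Buyers can often back out. Online shoppers have a legal right to return their purchases, and advertisers on an exchange pay only for the impressions that they decide to buy. In the classical model of sequential screening \citep{CL}, a seller contracts with a buyer who has a private forecast of his valuation but learns the valuation only later. The seller screens forecasts with a menu of up-front fees and refunds. A buyer who is free to withdraw cannot be held to such a fee.

What should the seller do instead? \citet{KS} give conditions under which she should ignore the forecast and post a price. \citet{BCW} show that she can sometimes do strictly better, and they solve her problem completely when the forecast takes two values. With more values, the optimal mechanism has remained open outside the cases in which a posted price is known to be optimal. The difficulty is that each item in the menu is itself a mechanism, and that incentive constraints between distant types can bind.

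We solve this problem for multiplicative valuations. The seller (she) has one good. The valuation of the buyer (he) is his forecast, or \emph{type}, times an independent shock. We impose a shape condition on the shock, which the standard families of positive random variables listed below satisfy. We impose no regularity on the distribution of types. It may have any number of atoms, a density, or both.

We first identify the seller's instrument. A \emph{rationed price} gives the buyer, with some probability, the chance to buy at a fixed price. Theorem~\ref{t:structure} says that a menu of rationed prices is optimal. Higher types pay more and are served more often, and the prices determine the probabilities through an explicit formula. With finitely many types, a one-dimensional recursion delivers the optimum.

Next, we characterize the optimal prices. The seller's problem is nonlinear in prices, but Theorem~\ref{t:prices} shows that its first-order conditions are both necessary and sufficient. It follows that a posted price is optimal if and only if it passes an elasticity test (Corollary~\ref{c:test}). If the type $s$ has density $g$, then the optimal menu has no more items than $s^2g(s)$ has peaks (Theorem~\ref{t:peaks}). With two types, screening pays when the types are far enough apart. With a log-concave density, it never pays, however dispersed the types are.

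Finally, Theorem~\ref{t:gain} gives the exact worst-case ratio between the optimal revenue and the revenue from the best posted price. With exponential valuations and $K$ types, this ratio is $1$, $1.44$, $1.70$, $1.87,\dots$ for $K=1,2,3,4,\dots$, and it increases to $e$.

After reviewing the literature, we set up the model in Section~\ref{s:model} and the optimization problems in Section~\ref{s:problems}. Section~\ref{s:optimal} solves for the optimal mechanism, Section~\ref{s:gain} measures the gain from screening, and Section~\ref{s:conclusion} concludes. Appendix~\ref{s:proofs} contains the proofs.

\subsection{Related literature}

\citet{KS} introduce ex post participation constraints into the model of \citet{CL}. Under monotonicity conditions on the hazard rates within and across types, they prove that a static contract is optimal. The closest paper to ours is \citet{BCW}. For two types, they give a necessary and sufficient condition for a static contract to be optimal, and they show that otherwise the low type's allocation is randomized. They allow valuation distributions that are not multiplicative, and in this respect their two-type results are more general than ours. For two exponential types, our menu and our elasticity test reduce to theirs.

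For more than two types, the results of \citet{BCW} are partial. They extend their condition for static optimality, in a form that involves multipliers on the incentive constraints. They also study the number of intervals on which allocations are randomized, with sharper conclusions for exponential valuations. We determine the optimal mechanism itself, for finitely or infinitely many types and for a large class of shocks. Our test for a posted price involves no multipliers.

Ex post participation is also studied by \citet{H}, whose seller designs the buyer's learning, and by \citet{ADH}, whose seller has a sequence of goods. Without ex post participation, \citet{BL} and \citet{LS} analyze dynamic screening when the first-order approach fails, and \citet{BW} use multiplicative valuations to study cloud contracts.

We borrow several techniques. We make the principal's payoff a linear functional of the agent's indirect utility, as \citet{KM}, \citet{KK}, and \citet[Lemma 2]{BG} do in delegation problems. Lemma~\ref{l:ration} uses the classical sign-change argument for Chebyshev systems \citep{KSt}. Its conclusion is related to the covering of one demand curve by randomized demand curves in \citet{Y}. There, the principal is free to choose the transfer attached to each allocation. Here, up-front fees are unavailable, and the probability of service takes their place. The conditions in Theorem~\ref{t:prices} are a nonlinear counterpart of the ironing conditions of \citet{M}.

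\section{Model}\label{s:model}

\subsection{Selling setting}

A seller has one indivisible good, which she values at zero. A buyer has valuation $\theta=s\ve$. The type $s$ has distribution $G$, whose support has minimum $\slo>0$ and maximum $\shi<\infty$. The shock $\ve>0$ is independent of $s$ and has a finite mean, normalized to $1$. Both players are risk neutral.

The seller commits to a mechanism. At the first date, the buyer privately observes $s$ and reports it. At the second date, he privately observes $\theta$ and reports it. The two reports determine the probability of trade and the payment. Truthful reporting must be optimal at both dates. The buyer can withdraw at the second date, so his utility must be nonnegative for every valuation. This is the \emph{ex post participation constraint}.

\subsection{Valuations}

Suppose that $\log\ve$ has a strictly positive, continuously differentiable density $h$ on the real line. Call $\rho=-h'/h$ the \emph{score}. We maintain two assumptions.
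\begin{enumerate}[label=A\arabic*.,ref=A\arabic*]
\item\label{a:1} The score $\rho$ is strictly increasing.
\item\label{a:2} For each real $a$, the likelihood ratio $h(x-a)/h(x)$ is a convex function of $\rho(x)$.
\end{enumerate}
Assumption \ref{a:1} orders the types by likelihood ratio. Assumption \ref{a:2} is a form of total positivity of order three.

Both assumptions hold if $h$ is normal, and also if $h(x)$ is proportional to $\exp(\alpha x-\gamma e^{\beta x})$. In these cases, the likelihood ratio is the exponential of an affine function of the score. They also hold if $h(x)$ is proportional to $e^{\alpha x}(1+\gamma e^{\beta x})^{-m}$ with $m>0$, because the likelihood ratio is then a negative power of an affine function of the score. Thus, $\ve$ may be lognormal, exponential, gamma, Weibull, Fr\'echet, log-logistic, or Lomax, as long as its mean is finite.

Let $f$ be the density of $\ve$ and let $\Fb(z)$ be the probability that $\ve>z$. For $z\ge0$, define
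\[
\pi(z)=\E[(\ve-z)_+],\qquad \eta(z)=\frac{z\Fb(z)}{\pi(z)},\qquad \kappa(z)=\frac{zf(z)}{\Fb(z)},
\]
with $\kappa(0)=0$. At a posted price $p$, type $s$ pays $p\Fb(p/s)$ in expectation and gets the rent $s\pi(p/s)$. So $\eta(p/s)$ is the ratio of revenue to rent, and $\kappa(p/s)$ is the elasticity of this type's demand.

\begin{lem}[Elasticities]\label{l:eta}
The function $\eta$ is continuously differentiable on $[0,\infty)$, with $\eta(0)=0$ and
\begin{equation}\label{e:eta}
\pi(z)\eta'(z)=\Fb(z)\,[1-\kappa(z)+\eta(z)]>0 .
\end{equation}
The function $z\Fb(z)$ is strictly increasing up to some $z^*>0$ and strictly decreasing thereafter.
\end{lem}

Since $\pi'=-\Fb$ and $\pi(0)=1$, we have
\begin{equation}\label{e:growth}
\frac{\pi(p/t)}{\pi(p/s)}=\exp\left(\int_s^t\eta(p/v)\frac{\mathrm{d}v}{v}\right)
\end{equation}
for all $p\ge0$ and $s,t>0$, and also for $t=\infty$. Our running example is the exponential shock, for which $\pi(z)=\Fb(z)=e^{-z}$ and $\eta(z)=z$.

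\section{The buyer's and the seller's problems}\label{s:problems}

\subsection{Buyer's problem}

\paragraph{Second date} Each first-date report selects a static mechanism. Every type has the same support of valuations, so this static mechanism must be incentive compatible and individually rational for all $\theta$. By the envelope theorem, it is described by its indirect utility $u\colon[0,\infty)\to[0,\infty)$, which is convex with slopes in $[0,1]$. For almost every $\theta$, the probability of trade is $u'(\theta)$ and the payment is $\theta u'(\theta)-u(\theta)$. Call any such function $u$ a \emph{contract}.

\paragraph{First date} The rent of type $s$ from contract $u$ is $w(u,s)=\E[u(s\ve)]$. A \emph{mechanism} is a family of contracts $(u_s)_{s\ge\slo}$ such that
\[
w(u_s,s)\ge w(u_t,s)\qquad\text{for all } s,t\ge\slo .
\]
It is without loss to assign contracts to the types outside the support of $G$.\footnote{Give each such type a favorite contract from the closure of the menu. The contracts are $1$-Lipschitz, and incentive compatibility bounds their values at $0$. So the closure under locally uniform convergence is compact, and $w(\cdot,s)$ is continuous on it by dominated convergence.}

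\subsection{Seller's problem}

The seller's expected revenue when type $s$ takes contract $u$ is
\begin{equation}\label{e:revenue}
r(u,s)=\E[s\ve\,u'(s\ve)-u(s\ve)]=s\,\partial_s w(u,s)-w(u,s).
\end{equation}
She maximizes $\int r(u_s,s)\de G(s)$ over all mechanisms. Denote her value by $\Pi^*$.

Posting a price $p$ gives every type the contract $(\theta-p)_+$. Denote the revenue from the best posted price by $\Pi_0$. No mechanism that ignores the first report earns more than $\Pi_0$ \citep{M,RZ}.

\section{Optimal screening}\label{s:optimal}

\subsection{Rationed prices}

A \emph{rationed price} is a pair $(q,p)$ with $q\in(0,1]$ and $p\ge0$. With probability $q$, the buyer may buy at price $p$. Otherwise, he gets nothing and pays nothing. The associated contract is $q(\theta-p)_+$. It respects the participation constraint even after the lottery is realized.

\begin{lem}[Rationing]\label{l:ration}
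Fix a contract $u$ and a type $s$ with $w(u,s)>0$ and $r(u,s)\ge0$. There is a rationed price $(q,p)$ that gives type $s$ the rent $w(u,s)$, earns the revenue $r(u,s)$ from him, and gives every type $t>0$ a rent of at most $w(u,t)$.
\end{lem}

By \eqref{e:revenue}, matching rent and revenue means matching the level and the slope of $w(u,\cdot)$ at $s$. The rationed price that does so gives less utility than $u$ at low and at high valuations, and more in between. Under \ref{a:2}, this change is weakly bad for every other type, whether higher or lower. So it relaxes all incentive constraints at once.

\begin{lem}[Implicit prices]\label{l:implicit}
Given a mechanism, let $W(s)=w(u_s,s)$ and $R(s)=r(u_s,s)$.
\begin{enumerate}[label=(\roman*)]
\item $R$ is nondecreasing, $W$ is $1$-Lipschitz, and $(W(s)/s)'=R(s)/s^2$ almost everywhere.
\item On the set of types with $W(s)>0$ and $R(s)\ge0$, the equation $\eta(p(s)/s)=R(s)/W(s)$ defines a nondecreasing function $p$. It satisfies $R(s)\le p(s)\Fb(p(s)/s)$.
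\end{enumerate}
\end{lem}

\subsection{Structure of the optimal mechanism}

A \emph{schedule} is a bounded, nondecreasing, right-continuous function $p\colon[\slo,\infty)\to[0,\infty)$. Given a schedule $p$, define
\begin{equation}\label{e:W}
W_p(s)=s\exp\left(-\int_s^\infty\eta\Big(\frac{p(t)}{t}\Big)\frac{\mathrm{d}t}{t}\right),
\qquad
q_p(s)=\frac{W_p(s)}{s\,\pi(p(s)/s)} .
\end{equation}
The integral is finite because $\eta(z)=O(z)$ near zero. The rationed price $(q_p(s),p(s))$ gives type $s$ the rent $W_p(s)$ and earns $R_p(s)=W_p(s)\,\eta(p(s)/s)$ from him. Let $\Pi(p)=\int R_p\de G$.

\begin{thm}[Optimal mechanism---rationed prices]\label{t:structure}
For every schedule $p$, the rationed prices $(q_p(s),p(s))_{s\ge\slo}$ form a mechanism, and $q_p$ is nondecreasing. One of these mechanisms is optimal among all mechanisms. That is,
\[
\Pi^*=\max_p\,\Pi(p).
\]
\end{thm}

In the classical model, a high type pays up front for a low exercise price. Here, the ordering of prices is reversed. A high type expects to want the good, so he accepts a high price in return for reliable service. A low type prefers a discount, even though it may not be honored.

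\begin{cor}[Finitely many types]\label{c:finite}
Suppose that the types $s_1<\dots<s_K$ have probabilities $g_1,\dots,g_K$. Let $J_0=0$ and
\[
J_k(p)=g_k\,p\Fb(p/s_k)+\max_{0\le p'\le p}\ \frac{\pi(p/s_k)}{\pi(p'/s_k)}\,J_{k-1}(p').
\]
Then $\Pi^*=\max_{p\ge0}J_K(p)$. The maximizers, read backwards, are optimal prices $p_K\ge\dots\ge p_1$. The probabilities are $q_K=1$ and $q_{k-1}=q_k\,\pi(p_k/s_k)/\pi(p_{k-1}/s_k)$.
\end{cor}

\subsection{Optimal prices}

Fix a schedule $p$. Let $V_p(s)=\int_{[\slo,s]}R_p\de G$ be the revenue from the types up to $s$. For $\tau\ge\slo$, define
\[
T_p(\tau)=\int_{[\tau,\infty)}\eta'\Big(\frac{p(s)}{s}\Big)\frac{W_p(s)}{s}\de G(s)
-\int_\tau^\infty\eta'\Big(\frac{p(s)}{s}\Big)\frac{V_p(s)}{s^2}\de s .
\]
This is the marginal revenue from raising the price of every type above $\tau$, including $\tau$ itself. The first term is the gain from collecting more revenue per unit of rent. The second term is the loss from scaling down rents, and hence revenue, to preserve incentive compatibility.

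Say that $p$ \emph{rises at} $\tau$ if $\tau$ is in the support of the measure $\mathrm{d}p$. By convention, this measure has an atom of size $p(\slo)$ at $\slo$.

\begin{thm}[Optimal prices]\label{t:prices}
A schedule $p$ is optimal if and only if $T_p(\tau)\le0$ for all $\tau\ge\slo$, with equality wherever $p$ rises.
\end{thm}

Necessity follows by perturbation. For sufficiency, we use the fact that the seller's original problem is linear. Mixing two menus of rationed prices gives a mechanism whose contracts have two prices each. Lemma~\ref{l:ration} converts this mixture back into a schedule with the same revenue. Thus, any two schedules are joined by a path of schedules along which revenue is linear.

To illustrate, take exponential valuations and finitely many types. Let $\Delta_k=1/s_k-1/s_{k+1}$, with $s_{K+1}=\infty$. If the price is $p_k$ on $[s_k,s_{k+1})$, then the equations $T_p(s_k)=0$ become
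\[
p_1=\frac1{\Delta_1},\qquad
p_k=\frac1{\Delta_k}-\frac{g_{k-1}}{g_k}\,\frac{e^{-p_{k-1}\Delta_{k-1}}}{\Delta_{k-1}}\quad(k\ge2).
\]
Between consecutive types, and above the highest, $T_p$ is then negative. So these prices are optimal whenever they are nondecreasing. For example, let the types $1/7$, $1/3$, $1$ have probabilities $4/7$, $2/7$, $1/7$. The optimal rationed prices are approximately $(0.70,0.25)$, $(0.86,0.32)$, and $(1,0.47)$.

For a constant schedule, Theorem~\ref{t:prices} becomes a condition on demand. For $\tau\in(\slo,\infty]$, let
\[
D_\tau(p)=\int_{[\slo,\tau)}\Fb(p/s)\de G(s),\qquad E_\tau(p)=-\frac{pD_\tau'(p)}{D_\tau(p)}
\]
be the demand from the types below $\tau$ and its elasticity.

\begin{cor}[Posted-price test]\label{c:test}
A posted price $p>0$ is optimal among all mechanisms if and only if $E_\infty(p)=1$ and
\[
E_\tau(p)\le1+\eta(p/\tau)\qquad\text{for all }\tau>\slo .
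\]
\end{cor}

If the seller could observe that the type is below $\tau$, she would offer a discount whenever $E_\tau(p)>1$. Since she cannot, she must ration the discount to keep type $\tau$ away. The term $\eta(p/\tau)$ is the cost of doing so. With $K$ types, it suffices to check the $K-1$ inequalities at $\tau=s_2,\dots,s_K$. With two exponential types, the single inequality is $1/s_1-1/s_2\le1/p$, as in \citet{BCW}.

We next bound the size of the menu. Say that a continuous function on $[\slo,\shi]$ has $k$ \emph{peaks} if it is strictly monotone on each of finitely many intervals covering $[\slo,\shi]$ and it has exactly $k$ local maxima, counting those at the endpoints.

\begin{thm}[Menu size]\label{t:peaks}
Suppose that $G$ has a continuous, strictly positive density $g$ on $[\slo,\shi]$. If $s^2g(s)$ has $k$ peaks, then every optimal schedule takes at most $k$ values. In particular, if $g$ is log-concave, then a posted price is optimal.
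\end{thm}

To see why $s^2g(s)$ appears, suppose that $g$ is continuously differentiable. By \eqref{e:revenue} and integration by parts, the revenue from any mechanism is
\[
\shi g(\shi)W(\shi)-\slo g(\slo)W(\slo)-\int_{\slo}^{\shi}\frac{W(s)}{s}\,\big(s^2g(s)\big)'\de s .
\]
The seller therefore wants rents to be low where $s^2g(s)$ is rising and high where it is falling. A step in the schedule creates a convex kink in $W$, which is useful only where she wants rents to be low relative to both sides. This can happen only once between consecutive peaks.

\section{Seller's gain from screening}\label{s:gain}

How much can the seller lose by posting a price? Let $r^*=z^*\Fb(z^*)$ be the share of the surplus that a monopoly price extracts from a known type. Define $a_0=0$ and $a_K=\exp(a_{K-1}/e)$.

\begin{thm}[Gain from screening]\label{t:gain}\leavevmode
\begin{enumerate}
\item The supremum of $\Pi^*/\Pi_0$ over all type distributions is $1/r^*$.
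\item With exponential valuations, the supremum of $\Pi^*/\Pi_0$ over all distributions with $K$ types is $a_K$.
\end{enumerate}
\end{thm}

For a known type, the right to charge an up-front fee multiplies revenue by $1/r^*$. Part 1 says that, with enough heterogeneity, rationing can achieve nearly the same factor without any fee. In part 2, we have $a_1=1$ and $a_2=e^{1/e}$. In general, $a_K$ is a power tower of $K-1$ copies of $e^{1/e}$. The bounds are approached when the types are far apart and each has a probability inversely proportional to its size. A single price then collects substantial revenue from at most one type, whereas a menu collects some from each.

\section{Conclusion}\label{s:conclusion}

A seller who cannot charge up-front fees can still screen through the reliability of her service. For multiplicative valuations satisfying \ref{a:1} and \ref{a:2}, this is the only instrument that she needs, and we have characterized how she should use it for every distribution of types.

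The multiplicative form matters because it makes the revenue from a contract depend only on the level and slope of the buyer's rent. With additive shocks, or with a positive production cost, revenue generally depends on a third feature of the contract. The least tempting contract may then fail to be the most profitable. Our results do not cover these cases, or the case of several buyers.

\appendix
\section{Proofs}\label{s:proofs}

\subsection{Proof of Lemma~\ref{l:eta}}

Since $zf(z)=h(\log z)$, we have
\[
\frac1{\kappa(e^x)}=\int_0^\infty\frac{h(x+v)}{h(x)}\de v=\int_0^\infty\exp\left(-\int_x^{x+v}\rho\right)\mathrm{d}v .
\]
By \ref{a:1}, the right side is strictly decreasing in $x$, so $\kappa$ is strictly increasing. A log-concave density vanishes at $-\infty$, so $\kappa$ is continuous at $0$. Differentiating $\eta$ gives the equality in \eqref{e:eta}, whose terms are continuous on $[0,\infty)$. The inequality holds because
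\[
(1+\eta(z))\,\pi(z)=\int_z^\infty vf(v)\de v=\int_z^\infty\kappa(v)\Fb(v)\de v>\kappa(z)\,\pi(z).
\]
Finally, $z\Fb(z)$ has derivative $\Fb(z)(1-\kappa(z))$. It vanishes at $0$, and it vanishes at infinity because $\ve$ has a finite mean. Hence, $\kappa$ crosses $1$ at a unique point $z^*$.

\subsection{Proof of Lemma~\ref{l:ration}}

\paragraph{Choice of $(q,p)$} Write $u(\theta)=u(0)+\int(\theta-v)_+\,\mu(\mathrm{d}v)$, where $\mu$ is the measure on $[0,\infty)$ whose distribution function is the right derivative of $u$. Then
\[
w(u,s)=u(0)+\int s\pi(v/s)\,\mu(\mathrm{d}v),\qquad
r(u,s)=-u(0)+\int\eta(v/s)\,s\pi(v/s)\,\mu(\mathrm{d}v).
\]
So $r(u,s)/w(u,s)$ is a weighted average of $-1$ and of values of $\eta$. It is therefore strictly below $\sup\eta$, and it is nonnegative by assumption. By Lemma~\ref{l:eta}, there is a unique $p\ge0$ with $\eta(p/s)=r(u,s)/w(u,s)$. Let $q=w(u,s)/(s\pi(p/s))>0$. The pair $(q,p)$ matches the rent and the revenue at $s$.

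\paragraph{Two moment conditions} Let $\delta(\theta)=u(\theta)-q(\theta-p)_+$, and define
\[
d(t)=\E[\delta(t\ve)]=\int\delta(se^x)\,h\big(x-\log(t/s)\big)\de x .
\]
We must show that $d(t)\ge0$ for all $t$. By \eqref{e:revenue}, $d(s)=d'(s)=0$. Integrating $sd'(s)=\int se^x\delta'(se^x)h(x)\de x$ by parts, these two equations become
\begin{equation}\label{e:moments}
\int\delta(se^x)h(x)\de x=0,\qquad\int\delta(se^x)\rho(x)h(x)\de x=0 .
\end{equation}
To justify this step, note that $\delta$ is Lipschitz and that $h(x)$ and $e^xh(x)$ are log-concave and integrable. So both functions vanish at $\pm\infty$ and have integrable derivatives.

\paragraph{Sign changes} The function $\delta$ is nonnegative on $[0,p]$ and convex on $[p,\infty)$. Hence, $I=\{x:\delta(se^x)<0\}$ is an open interval. If $I$ is empty, then $d\ge0$. Suppose that $I$ is nonempty. By the first equation in \eqref{e:moments}, it is not the whole line. If it were a half-line with endpoint $x_0$, then $\delta(se^x)(\rho(x)-\rho(x_0))$ would have a constant weak sign and would be nonzero on $I$, contrary to \eqref{e:moments}. So $I=(x_1,x_2)$ is bounded.

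Fix $t$. By \ref{a:2}, $h(x-\log(t/s))/h(x)=\Lambda(\rho(x))$ for some convex function $\Lambda$. Let $\ell$ be the affine function that agrees with $\Lambda$ at $\rho(x_1)$ and $\rho(x_2)$. Then $(\Lambda-\ell)(\rho(x))$ is nonpositive on $I$ and nonnegative elsewhere. By \eqref{e:moments},
\[
d(t)=\int\delta(se^x)\,(\Lambda-\ell)(\rho(x))\,h(x)\de x\ge0 .
\]

It remains to check that $q\le1$. We have shown that $q\,t\pi(p/t)\le w(u,t)$, and $w(u,t)\le u(0)+t$. Divide by $t$ and let $t\to\infty$.

\subsection{Proof of Lemma~\ref{l:implicit}}

\paragraph{Part (i)} Each function $w(u_t,\cdot)$ is convex and $1$-Lipschitz, and $W$ is their maximum. So $W$ is convex and $1$-Lipschitz. By \eqref{e:revenue}, $m(s)=(W(s)+R(s))/s$ is a subgradient of $W$ at $s$. Thus, $R=sW'-W$ almost everywhere, which gives the stated derivative. For $s<t$, we have $W(t)-W(s)\le m(t)(t-s)$, and hence $R(t)-R(s)\ge s(m(t)-m(s))\ge0$.

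\paragraph{Part (ii)} For each type $s$ in the given set, apply Lemma~\ref{l:ration} to $(u_s,s)$. The resulting rationed price $(q(s),p(s))$ satisfies $\eta(p(s)/s)=R(s)/W(s)$ and $R(s)=q(s)p(s)\Fb(p(s)/s)$, with $q(s)\le1$.

Take two such types $s<t$. By Lemma~\ref{l:ration} and incentive compatibility,
\[
q(s)\,\pi(p(s)/t)\le q(t)\,\pi(p(t)/t),\qquad q(t)\,\pi(p(t)/s)\le q(s)\,\pi(p(s)/s).
\]
Multiply these inequalities and use \eqref{e:growth} to get
\[
\int_s^t\eta(p(s)/v)\frac{\mathrm{d}v}v\le\int_s^t\eta(p(t)/v)\frac{\mathrm{d}v}v .
\]
Since $\eta$ is strictly increasing, $p(s)\le p(t)$.

\subsection{Proof of Theorem~\ref{t:structure}}

\paragraph{Feasibility} Fix a schedule $p$. By \eqref{e:growth} with $t=\infty$,
\[
q_p(s)=\exp\left(-\int_s^\infty\big[\eta(p(v)/v)-\eta(p(s)/v)\big]\frac{\mathrm{d}v}v\right)\le1 .
\]
By \eqref{e:growth} again, the rent of type $t$ from the item of type $s$ is
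\[
t\,\frac{W_p(s)}s\exp\left(\int_s^t\eta(p(s)/v)\frac{\mathrm{d}v}v\right)
\le t\,\frac{W_p(s)}s\exp\left(\int_s^t\eta(p(v)/v)\frac{\mathrm{d}v}v\right)=W_p(t).
\]
The inequality holds both for $t>s$ and for $t<s$ because $p$ is nondecreasing. So the items form a mechanism. If $t>s$, then type $t$ weakly prefers an item with a weakly higher price, so $q_p(t)\ge q_p(s)$.

\paragraph{Domination} Fix any mechanism, with rent $W$ and revenue $R$. By Lemma~\ref{l:implicit}(i), the types with $R(s)>0$ form an interval that is unbounded above, unless there are none. These types have $W(s)>0$, since otherwise $u_s$ would vanish. For these types, define $p(s)$ by Lemma~\ref{l:implicit}(ii). For all other types, set $p(s)=0$. Then $p$ is nondecreasing.

Where $R>0$, the derivative of $\log(W(s)/s)$ is $\eta(p(s)/s)/s$ almost everywhere. Since $W$ is $1$-Lipschitz, $\limsup_{t\to\infty}W(t)/t\le1$. Therefore, whenever $R(s)>0$,
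\begin{equation}\label{e:upper}
R(s)\le s\,\eta(p(s)/s)\exp\left(-\int_s^\infty\eta(p(t)/t)\frac{\mathrm{d}t}t\right).
\end{equation}

Let $P=z^*\shi$, and let $\hat p$ be the right-continuous version of $\min\{p,P\}$. This is a schedule. We claim that $R_{\hat p}(s)\ge R(s)$ for all $s\le\shi$. There are three cases.
\begin{enumerate}
\item $R(s)\le0$. The claim holds because $R_{\hat p}\ge0$.
\item $R(s)>0$ and $p(s)\le P$. Then $\hat p(s)\ge p(s)$, and $\hat p\le p$ almost everywhere. The claim follows from \eqref{e:upper}.
\item $p(s)>P$. Then $\hat p=P$ on $[s,\infty)$, and $P/s\ge z^*$. By Lemmas~\ref{l:eta} and~\ref{l:implicit}(ii),
\[
R_{\hat p}(s)=P\Fb(P/s)\ge p(s)\Fb(p(s)/s)\ge R(s).
\]
\end{enumerate}

\paragraph{Existence} We have shown that $\Pi^*$ is the supremum of $\Pi$ over the schedules bounded by $P$. By Helly's theorem, some maximizing sequence converges pointwise to a nondecreasing function. By dominated convergence, the formula for $\Pi$ equals $\Pi^*$ at this function. Passing to its right-continuous version leaves the integral in \eqref{e:W} unchanged and weakly raises every price, so it weakly raises $\Pi$.

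\subsection{Proof of Corollary~\ref{c:finite}}

Let $s_{K+1}=\infty$. Lowering a schedule to $p_k=p(s_k)$ on each interval $[s_k,s_{k+1})$ weakly raises $W_p$ and leaves each type's price unchanged. So we may restrict attention to such step schedules. For these, $q_K=1$, and continuity of $W_p$ at $s_k$ gives $q_{k-1}\pi(p_{k-1}/s_k)=q_k\pi(p_k/s_k)$. By induction on $k$, the value $J_k(p_k)$ is the maximum of $\sum_{j\le k}g_j(q_j/q_k)\,p_j\Fb(p_j/s_j)$ over $0\le p_1\le\dots\le p_k$, with $p_k$ fixed. For $k=K$, this sum is the seller's revenue.

\subsection{Proof of Theorem~\ref{t:prices}}

Fix a schedule $p$. Let $M$ be the finite signed measure on $[\slo,\infty)$ given by
\[
M(\mathrm{d}s)=\eta'(p(s)/s)\left[\frac{W_p(s)}s\de G(s)-\frac{V_p(s)}{s^2}\de s\right].
\]
Then $T_p(\tau)=M([\tau,\infty))$. By Fubini's theorem, every schedule $\tilde p$ satisfies
\begin{equation}\label{e:fubini}
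\int\tilde p\de M=\int T_p\de\tilde p .
\end{equation}

\paragraph{Expansion} Let $\|\cdot\|$ be the supremum norm, and suppose that $p+\xi$ is a schedule. Since $\eta'$ is uniformly continuous on compact sets, as $\|\xi\|\to0$ we have
\begin{align*}
\log W_{p+\xi}(s)-\log W_p(s)&=-\int_s^\infty\eta'(p(t)/t)\,\frac{\xi(t)}{t^2}\de t+o(\|\xi\|),\\
\eta\Big(\frac{p(s)+\xi(s)}s\Big)-\eta\Big(\frac{p(s)}s\Big)&=\eta'(p(s)/s)\,\frac{\xi(s)}s+o(\|\xi\|),
\end{align*}
uniformly over $s$ in $[\slo,\shi]$. Substitute these into $R_{p+\xi}$, integrate against $G$, and change the order of integration to get
\begin{equation}\label{e:expand}
\Pi(p+\xi)-\Pi(p)=\int\xi\de M+o(\|\xi\|).
\end{equation}

\paragraph{Necessity} Suppose that $p$ is optimal. For small $\alpha>0$, the functions $p+\alpha\mathbf 1_{[\tau,\infty)}$ and $(1\pm\alpha)p$ are schedules. By \eqref{e:fubini} and \eqref{e:expand}, $T_p\le0$ and $\int T_p\de p=0$. So the zero set of $T_p$ has full $\mathrm{d}p$-measure. The atoms of $M$ are positive, so $T_p$ is upper semicontinuous and its zero set is closed. This set therefore contains the support of $\mathrm{d}p$.

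\paragraph{Sufficiency} Suppose that $p$ satisfies the stated conditions, and let $\tilde p$ be any schedule. For $\alpha\in(0,1)$, give each type the average of his contracts under $p$ and $\tilde p$, with weights $1-\alpha$ and $\alpha$. This is a mechanism. Its rent and revenue are
\[
W^\alpha=(1-\alpha)W_p+\alpha W_{\tilde p}>0,\qquad R^\alpha=(1-\alpha)R_p+\alpha R_{\tilde p}\ge0 .
\]
By Lemma~\ref{l:implicit}(ii), the equation $\eta(p^\alpha(s)/s)=R^\alpha(s)/W^\alpha(s)$ defines a nondecreasing function $p^\alpha$. Rearranging this equation gives
\begin{equation}\label{e:mix}
\eta\Big(\frac{p^\alpha(s)}s\Big)-\eta\Big(\frac{p(s)}s\Big)
=\frac{\alpha W_{\tilde p}(s)}{W^\alpha(s)}\left[\eta\Big(\frac{\tilde p(s)}s\Big)-\eta\Big(\frac{p(s)}s\Big)\right].
\end{equation}
So $p^\alpha$ lies between $p$ and $\tilde p$ and is right-continuous. Thus, it is a schedule.

By Lemma~\ref{l:implicit}(i), $\log(W^\alpha(s)/s)$ has derivative $\eta(p^\alpha(s)/s)/s$ almost everywhere. Moreover, $W^\alpha(s)/s\to1$ as $s\to\infty$. Hence, $W^\alpha=W_{p^\alpha}$ and $R^\alpha=R_{p^\alpha}$. It follows that
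\[
\Pi(p^\alpha)=(1-\alpha)\Pi(p)+\alpha\Pi(\tilde p).
\]

Both $W_p(s)/s$ and $W_{\tilde p}(s)/s$ are at most $1$ and are bounded away from zero. The arguments of $\eta$ in \eqref{e:mix} lie in a compact interval that does not depend on $s$ or $\alpha$. On this interval, $\eta'$ lies between two positive constants, by Lemma~\ref{l:eta}. So \eqref{e:mix} implies that $\|p^\alpha-p\|=O(\alpha)$. By \eqref{e:fubini} and \eqref{e:expand},
\[
\alpha\,[\Pi(\tilde p)-\Pi(p)]=\int T_p\de p^\alpha-\int T_p\de p+o(\alpha).
\]
The first integral is nonpositive and the second is zero. Dividing by $\alpha$ and letting $\alpha\to0$ gives $\Pi(\tilde p)\le\Pi(p)$.

\subsection{Proof of Corollary~\ref{c:test}}

For the constant schedule $p$, we have $W_p(s)/s=\pi(p/s)$ and $R_p(s)=p\Fb(p/s)$. Also,
\[
p\int_s^\tau\eta'(p/t)\frac{\mathrm{d}t}{t^2}=\eta(p/s)-\eta(p/\tau).
\]
By Fubini's theorem and \eqref{e:eta}, for each $\tau\in(\slo,\infty]$,
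\begin{align*}
M([\slo,\tau))&=\int_{[\slo,\tau)}\Fb(p/s)\,\big[1-\kappa(p/s)+\eta(p/\tau)\big]\de G(s)\\
&=D_\tau(p)\,\big[1+\eta(p/\tau)-E_\tau(p)\big].
\end{align*}
The schedule rises only at $\slo$. The condition $T_p(\slo)=0$ says that this expression vanishes at $\tau=\infty$. Given that, $T_p(\tau)\le0$ if and only if the expression is nonnegative at $\tau$. Now apply Theorem~\ref{t:prices}.

\subsection{Proof of Theorem~\ref{t:peaks}}

Let $p$ be optimal. On $[\slo,\shi]$, define
\[
\gamma(s)=s^2g(s),\qquad N(s)=\gamma(s)\frac{W_p(s)}s-V_p(s).
\]
There, $M$ has density $\eta'(p(s)/s)N(s)/s^2$, which has the sign of $N$. The function $N$ is continuous and $N(\slo)>0$. Since $(W_p/s)'=R_p/s^2$ and $V_p'=R_p\,g$ almost everywhere, the product rule gives
\[
\mathrm{d}N(s)=\frac{W_p(s)}s\de\gamma(s).
\]
So $N$ is strictly increasing or strictly decreasing exactly where $\gamma$ is.

For $\tau\ge\shi$, we have $T_p(\tau)<0$ because $V_p(\shi)=\Pi^*>0$. By Theorem~\ref{t:prices}, the schedule does not rise there. Suppose that it rises at some $\tau\in(\slo,\shi)$. Then $\tau$ maximizes $T_p$. Because $N$ is continuous and piecewise strictly monotone, it has a constant strict sign immediately to each side of $\tau$. Maximality forces this sign to be negative on the left and positive on the right. Hence, $N(\tau)=0$, and $\tau$ is interior to a maximal interval on which $\gamma$ is increasing.

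Each such interval contains at most one zero of $N$. If it begins at $\slo$, then it contains none. Every other such interval begins at an interior local minimum of $\gamma$, and there are $k-1$ of these. Thus, $p$ rises at no more than $k-1$ points other than $\slo$, and it takes at most $k$ values.

If $g$ is log-concave, then $\gamma$ is strictly log-concave and has one peak. The optimal schedule is then constant, so $q_p=1$.

\subsection{Proof of Theorem~\ref{t:gain}}

\paragraph{Upper bounds} At the posted price $z^*s$, every type $t\ge s$ buys with probability at least $\Fb(z^*)$. Therefore,
\begin{equation}\label{e:tail}
G([s,\infty))\le\frac{\Pi_0}{r^*s}\qquad\text{for all }s>0 .
\end{equation}
Let $p$ be optimal. The function $R_p$ is nondecreasing and right-continuous. Give the measure $\mathrm{d}R_p$ an atom of size $R_p(\slo)$ at $\slo$. Then
\[
\Pi^*=\int G([s,\infty))\de R_p(s)\le\frac{\Pi_0}{r^*}\int\frac{\mathrm{d}R_p(s)}s=\frac{\Pi_0}{r^*}\int_{\slo}^\infty\frac{R_p(s)}{s^2}\de s .
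\]
The last integral equals $1-W_p(\slo)/\slo$, which is at most $1$. This is the upper bound in part 1.

For part 2, we have $r^*=1/e$. Let $w_k=W_p(s_k)/s_k$, with $s_{K+1}=\infty$ and $w_{K+1}=1$. Since $\eta(z)=z$,
\[
R_p(s_k)=w_k\,p(s_k),\qquad \log\frac{w_{k+1}}{w_k}\ge p(s_k)\Big(\frac1{s_k}-\frac1{s_{k+1}}\Big).
\]
Summation by parts and \eqref{e:tail} give
\[
\frac{\Pi^*}{\Pi_0}\le e\sum_{k=1}^KR_p(s_k)\Big(\frac1{s_k}-\frac1{s_{k+1}}\Big)\le e\sum_{k=1}^Kw_k\log\frac{w_{k+1}}{w_k}.
\]
We claim that $e\sum_{j\le k}w_j\log(w_{j+1}/w_j)\le a_kw_{k+1}$ for every $k$. This is trivial for $k=0$. Suppose that it holds for $k-1$, and let $v=w_k/w_{k+1}$. The left side is then at most $w_{k+1}(a_{k-1}v-ev\log v)$. The maximum of $a_{k-1}v-ev\log v$ over $v>0$ is $\exp(a_{k-1}/e)=a_k$, which proves the claim. Taking $k=K$ gives $\Pi^*/\Pi_0\le a_K$.

\paragraph{Lower bounds} Return to a general shock, and fix positive numbers $z_1,\dots,z_K$. For large $L$, let the type $s_k=L^k$ have probability $c/s_k$, where $c$ is a normalizing constant. Setting $p=z_ks_k$ on $[s_k,s_{k+1})$ defines a schedule once $L$ is large enough. With $w_k$ defined as above, \eqref{e:growth} gives $w_k\ge\pi(z_k)w_{k+1}$. Hence,
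\[
\Pi^*\ge c\sum_{k=1}^Kw_k\,\eta(z_k)\ge c\sum_{k=1}^Kz_k\Fb(z_k)\prod_{j>k}\pi(z_j)=cA_K,
\]
where $A_0=0$ and $A_k=\pi(z_k)A_{k-1}+z_k\Fb(z_k)$.

A posted price $P$ earns $c\sum_k(P/s_k)\Fb(P/s_k)$. At most one of the ratios $P/s_k$ lies in $(L^{-1/2},L^{1/2})$, and $z\Fb(z)$ vanishes at zero and at infinity. So $\Pi_0\le c(r^*+o(1))$ as $L\to\infty$. Thus, the supremum of $\Pi^*/\Pi_0$ over distributions with $K$ types is at least $A_K/r^*$.

For part 1, take $z_k=z$ for all $k$. As $K\to\infty$, the value $A_K$ converges to $z\Fb(z)/(1-\pi(z))$. This limit is at least $\Fb(z)$ because $1-\pi(z)\le z$. Now let $z\to0$.

For part 2, take $z_k=1-a_{k-1}/e$, which is positive because $a_{k-1}<e$ by induction. If $eA_{k-1}=a_{k-1}$, then
\[
eA_k=e^{-z_k}(a_{k-1}+ez_k)=e^{1-z_k}=a_k .
\]
We conclude that $A_K/r^*=a_K$.

\end{document}
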